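\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\St}{\mathbb S_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Sharp Ranges for the Capillary $L_p$ Dual Minkowski Flow]{Sharp Ranges of Exponents and Angles for the Capillary $L_p$ Dual Minkowski Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the normalized capillary $L_p$ dual Minkowski flow in $\overline{\R^{n+1}_+}$, $n\geq2$, for all $p,q\in\R$ and $\theta\in(0,\pi)$. Without symmetry, every solution is global if and only if $\theta\leq\pi/2$ and $q\leq\max\{p,0\}$, and the flow converges for all data if and only if $\theta\leq\pi/2$, $p\geq q$ and $(p,q)\neq(0,0)$. For even data, every solution is global if and only if $\theta\leq\pi/2$. We also determine, apart from one bounded critical arc, the exponents for which all even solutions converge. Convergence always refers to the whole trajectory.
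\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Minkowski-type problems for convex hypersurfaces that meet a hyperplane at a fixed angle originate in the work of Mei, Wang and Weng \cite{MWW25}. The one considered here is modeled on the dual and $L_p$ dual Minkowski problems of \cite{HLYZ16,LYZ18}. For closed hypersurfaces, those problems were approached through Gauss curvature flows in \cite{LSW20,CHZ19,CL21,CCL21}.

Let $n\geq2$, $N=n+1$ and $\theta\in(0,\pi)$. We identify the capillary cap $\mathcal C_\theta$ with its translate $\St=\{\omega\in\Sn:\omega_N\geq\cos\theta\}$, whose outward conormal is $\mu$. A function $h\in C^\infty(\St)$ is \emph{admissible} if
\[
h>0,\qquad b[h]:=\nabla^2h+hI>0,\qquad \nabla_\mu h=\cot\theta\,h\ \text{ on }\partial\St .
\]
Throughout, $f$ is a positive smooth function on $\St$, and \emph{even} means invariant under $(\omega',\omega_N)\mapsto(-\omega',\omega_N)$. With $\rho^2=h^2+|\nabla h|^2$, the normalized capillary $L_p$ dual Minkowski problem asks for an admissible $h$ and a constant $\eta>0$ such that
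\begin{equation}\label{eq:stat}
\det b[h]=\eta fh^{p-1}\rho^{N-q}.
\end{equation}
If $p\neq q$, a dilation makes $\eta=1$. For acute angles, \eqref{eq:stat} was solved for $p>q$ by Gao \cite{G26a} and by Hu, Hu and Yang \cite{HHY26a}, for even data and $1<p\leq q$ in \cite{HHY26a}, and for general data and $p=q>1$ by Li and Liu \cite{LL26}. Ding, Li and Liu \cite{DLL26} found weak solutions without evenness for $1<p<q=n+1$.

In terms of the support function, the flow introduced by Hu, Hu and Yang in \cite{HHY26b} is
\begin{equation}\label{eq:flow}
\left\{\begin{aligned}
\partial_\tau h&=h-\eta(\tau)\frac{fh^p\rho^{N-q}}{\det b[h]} &&\text{in }\St\times(0,T),\\
\nabla_\mu h&=\cot\theta\,h &&\text{on }\partial\St\times(0,T),\\
h(\cdot,0)&=h_0,
\end{aligned}\right.
\end{equation}
where $h_0$ is admissible and
\[
\eta=\frac{Q_q}{H_p},\qquad H_p=\int_{\St}fh^p\,d\omega,\qquad Q_q=\int_{\St}h\rho^{q-N}\det b[h]\,d\omega .
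\]
Its stationary points are the solutions of \eqref{eq:stat}. Theorem 1.1 of \cite{HHY26b} assumes that $\theta<\pi/2$, that $pq\geq0$, and that $f$ and $h_0$ are even. It gives existence for all time and a stationary limit along some sequence of times. Gao \cite{G26b} obtained a similar statement for Orlicz weights. The same paper proves exponential convergence for $p>q$ when $\eta$ is replaced by $1$ and the initial hypersurface is a spherical cap. For $q=n+1$, Hu, Hu and Ivaki \cite{HHI25} had treated flows with even data for $p>-n-1$ and with general data for $p>n+1$.

We determine how far each hypothesis of \cite[Theorem 1.1]{HHY26b} can be relaxed, and we remove the passage to a subsequence. A solution is \emph{global} if it stays admissible for all $\tau>0$. A global solution \emph{converges} if it tends in $C^\infty(\St)$, as $\tau\to\infty$, to an admissible solution of \eqref{eq:stat}. It \emph{diverges} if it has no such limit along any sequence $\tau_i\to\infty$.

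\begin{thm}\label{thm:global}
Let $n\geq2$, $p,q\in\R$ and $\theta\in(0,\pi)$, and fix $f$.
\begin{enumerate}
\item[(i)] The solution of \eqref{eq:flow} is global for every admissible $h_0$ if and only if $\theta\leq\pi/2$ and $q\leq\max\{p,0\}$.
\item[(ii)] If $f$ is even, the solution is global for every even admissible $h_0$ if and only if $\theta\leq\pi/2$.
\end{enumerate}
\end{thm}

Write $\cR(x',x_N)=(x',-x_N)$, and let $\Gamma^\circ=\{y:x\cdot y\leq0\text{ for all }x\in\Gamma\}$ be the polar of a cone $\Gamma$.

\begin{thm}\label{thm:general}
Let $n\geq2$, $p,q\in\R$ and $\theta\in(0,\pi)$.
\begin{enumerate}
\item[(i)] The solution of \eqref{eq:flow} converges for every $f$ and every admissible $h_0$ if and only if
\[
\theta\leq\pi/2,\qquad p\geq q,\qquad (p,q)\neq(0,0).
\]
\item[(ii)] Let $\theta\leq\pi/2$ and $p=q=0$. If
\begin{equation}\label{eq:A}
\frac{\int_{\Gamma\cap\St}f}{\int_{\St}f}+\frac{|\Gamma^\circ\cap\Sn|}{|\Sn|}<1
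\end{equation}
for every closed convex cone $\Gamma=\cR\Gamma$ other than $\{0\}$ and $\R^N$, then every solution converges. Otherwise \eqref{eq:stat} has no admissible solution.
\end{enumerate}
In the convergent cases of \textup{(i)} and \textup{(ii)} the rate is exponential in every $C^k$ norm, and the solution of \eqref{eq:stat} is unique up to dilation.
\end{thm}

In particular, the eigenvalue problem $p=q$ is now settled without symmetry for all real $p$ when $\theta\leq\pi/2$. For even data the range of convergence is larger. Put
\[
\gamma(p,q)=\min\Big\{\frac nq+\frac1{|p|},\ \frac1q+\frac n{|p|}\Big\}-1\quad\text{if }p<0<q,
\]
and $\gamma(p,q)=+\infty$ for all other pairs, including those with $pq\geq0$.

\begin{thm}\label{thm:even}
Let $n\geq2$ and $\theta\in(0,\pi/2]$.
\begin{enumerate}
\item[(i)] If $\gamma(p,q)>0$, the solution converges for all even $f$ and $h_0$.
\item[(ii)] If $\gamma(p,q)<0$, then for every even $f$ some even solution diverges.
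\item[(iii)] If $\gamma(p,q)=0$ and $q\notin(n+1,n+2]$, then for some even $f$ some even solution diverges.
\end{enumerate}
\end{thm}

We do not decide whether all even solutions converge on the remaining arc $p=-q/(q-n)$, $n+1<q\leq n+2$.

Several ingredients have precedents for closed hypersurfaces. The range $\gamma>0$ is the one found by Chen, Chen and Li \cite{CCL21}, and \eqref{eq:A} is a reflected form of Aleksandrov's condition \cite{A42}. The closed eigenvalue problem is treated in \cite{CL21}. Li, Sheng and Wang \cite{LSW20} proved convergence of a flow to the solution of Aleksandrov's problem, and used barriers to show that convergence can fail without symmetry. Uniqueness of the limit comes from Simon's method \cite{S83}, which Andrews \cite{An97} applied to evolving convex hypersurfaces. The curvature estimates follow the scheme of \cite{HHY26b,G26b}, with a modified test function that also works at $\theta=\pi/2$. The main new points are a Harnack inequality for $p=q\neq0$ that needs only bounds on the speed, and the constructions of singular and divergent solutions.

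Section \ref{Sec2} contains geometric tools, and Section \ref{Sec3} the monotonicity formulas. The estimates of Section \ref{Sec4} lead to the positive statements in Section \ref{Sec5}. The negative statements are proved in Section \ref{Sec6}.

\section{Preliminaries}\label{Sec2}

Let $E_1,\dots,E_N$ be the standard basis and $\Sn_+$ the closed upper hemisphere. The support and radial functions of a convex set $L$ are $h_L$ and $r_L$. We write $A\approx B$ if $cB\leq A\leq CB$ with positive constants $c,C$.

For a function $w$ on a spherical domain put $X_w=\nabla w+w\omega$. On $\partial\St$,
\begin{equation}\label{eq:bd}
\sin\theta\,\mu=\cos\theta\,\omega-E_N,\qquad X_w\cdot E_N=\cos\theta\,w-\sin\theta\,w_\mu .
\end{equation}
So the Robin condition says that $X_w$ is horizontal on $\partial\St$. The function $\ell=1-\cos\theta\,\omega_N$ is admissible, with $b[\ell]=I$.

For admissible $h$, the map $X=X_h$ is the inverse Gauss map of a strictly convex capillary hypersurface $\Sigma$ \cite[Proposition 2.6]{MWWX25}. The enclosed body is
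\[
\widehat\Sigma=\{x:\ x_N\geq0,\ x\cdot\omega\leq h(\omega)\text{ for all }\omega\in\St\}.
\]
Write $X=r(v)v$ with $v\in\Sn_+$. The map $\omega\mapsto v$ is a diffeomorphism, which we use to transfer functions and measures. We have
\begin{equation}\label{eq:radial}
h=r\,v\cdot\omega,\qquad dv=h\rho^{-N}\det b\,d\omega,\qquad \min h\leq r\leq\frac{\max h}{\sin\theta}.
\end{equation}
Thus $Q_q=\int_{\Sn_+}r^q\,dv$. The variation of $\log r$ at fixed $v$ equals that of $\log h$ at fixed $\omega$; see \cite[Sections 2 and 3]{HHY26b}. The function $g=1/r$ is the support function of the polar hypersurface, so $b[g]>0$ and $X_g=\omega/h$. Therefore
\begin{equation}\label{eq:Z}
Z[h]:=\frac{fh^{p-1}\rho^{N-q}}{\det b[h]}=\frac{fh^p\,d\omega}{r^q\,dv}=f(\omega)\,g^{1+q}|X_g|^{-p-N}\det b[g].
\end{equation}

If $\theta\leq\pi/2$, the double $K=\widehat\Sigma\cup\cR\widehat\Sigma$ is cut out by the inequalities $x\cdot\omega\leq h(\omega)$ and $\cR x\cdot\omega\leq h(\omega)$. Hence $K$ is a convex body and $h_K=h$ on $\St$. The largest centered ball in $K$ has radius $\min h$, and $K=-K$ if $h$ is even. Its polar body is $K^\circ$.

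All barrier arguments rest on the next lemma.

\begin{lemma}\label{lem:contact}
Let $h$ be admissible and let $w$ be smooth near $\omega_*\in\St$, with $h\leq w$ and equality at $\omega_*$. If $\omega_*\in\partial\St$, assume $X_w(\omega_*)\cdot E_N\leq0$. Then $X_h=X_w$ and $b[h]\leq b[w]$ at $\omega_*$. The statement remains true with all three inequalities reversed.
\end{lemma}

\begin{proof}
Only a boundary point needs comment. There $(w-h)_\mu\leq0$ by minimality and $(w-h)_\mu\geq0$ by \eqref{eq:bd}, so $\nabla(w-h)=0$. At a boundary minimum with zero gradient, the Hessian is nonnegative in all inward directions, hence in all directions.
\end{proof}

Our initial data will be smoothed polytopes.

\begin{lemma}\label{lem:smooth}
Let $P\subset\{x_N\geq0\}$ be a polytope with $h_P>0$ on $\St$. Assume that for each $\omega\in\partial\St$ the maximum of $x\cdot\omega$ over $P$ is attained only in $\{x_N=0\}$. For every $\eps>0$ there is an admissible $h$ with $h_P\leq h\leq h_P+\eps$, invariant under all orthogonal symmetries of $P$ that fix $E_N$.
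\end{lemma}

\begin{proof}
Let $x_i$ be the vertices. Take a smooth convex $\chi$ that vanishes exactly on $(-\infty,1-\delta]$ and has $\chi(1)=1$. On the cone $\{h_P>0\}$ define $k>0$ by $\sum_i\chi(x_i\cdot y/k(y))=1$. This is a smooth function, it is the gauge of a convex set, and $h_P\leq k\leq h_P/(1-\delta)$. Its gradient $X_k(\omega)$ is a combination of the vertices with $x_i\cdot\omega>(1-\delta)h_P(\omega)$. For small $\delta$ and all $\omega\in\partial\St$ these are horizontal. Take $h=k+\delta\ell$.
\end{proof}

For $\theta\leq\pi/2$, $1\leq j\leq n$ and $\lambda\geq1$, the lemma applies to the pyramid
\[
P_{j,\lambda}=\operatorname{conv}\Big\{\pm\lambda E_1,\dots,\pm\lambda E_j,\ \pm E_{j+1},\dots,\pm E_n,\ \frac{\sin\theta}{2\sqrt n}E_N\Big\}.
\]
The normals of its upper facets lie in $\St$. So there is an admissible $h_{j,\lambda}$, even in each of $\omega_1,\dots,\omega_n$, whose body lies between $P_{j,\lambda}$ and $2P_{j,\lambda}$.

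The first part of the following lemma is known \cite{C18}, \cite[Lemma 4.1]{BKMZ}.

\begin{lemma}\label{lem:axes}
Let $q>0$ and $\mathcal E\subset L\subset\sqrt N\mathcal E$, where $L$ is convex and $\mathcal E$ is a centered ellipsoid with semi-axes $a_1\geq\dots\geq a_N$. Put $d_j=\log(a_j/a_{j+1})$.
\begin{enumerate}
\item[(i)] With the term $d_{N-q}$ present only if $N-q\in\{1,\dots,n\}$,
\[
\frac1q\log\int_{\Sn}r_L^q=\log a_1-\sum_{j=1}^n\min\Big\{1,\frac{N-j}q\Big\}d_j+O\big(1+\log(1+d_{N-q})\big).
\]
\item[(ii)] Let $\Pi$ be the orthogonal projection onto the first $j$ axes. If $q>N-j$, then $\int_{\Sn}|v-\Pi v|\,r_L^q\big/\int_{\Sn}r_L^q\to0$ as $d_j\to\infty$, uniformly in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int r_L^q=q\int_L|x|^{q-N}dx$. For $q\geq N$ this is comparable to $a_1^{q-N}\prod_ia_i$. For $q<N$ it is comparable to $\int_0^\infty t^{q-N}\prod_i\min\{t,a_i\}\,\frac{dt}t$. The logarithm of the integrand is a concave piecewise linear function of $\log t$, with slope $q-N+j$ for $a_{j+1}<t<a_j$. So the integral is comparable to the maximum of the integrand, multiplied by $1+d_{N-q}$ if a slope vanishes. This gives (i).

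For (ii), let $\lambda=e^{d_j/2}$ and $L'=L\cap\{|\Pi x|\leq\lambda a_{j+1}\}$. On $L\setminus L'$ we have $|x-\Pi x|\leq C|x|/\lambda$. The map $x\mapsto x+(\lambda-1)\Pi x$ sends $L'$ into $CL$ and multiplies $|x|^{q-N}dx$ by at least $\min\{\lambda^j,\lambda^{j+q-N}\}$. Hence the relative mass of $L'$ tends to zero.
\end{proof}

\section{Monotone Quantities}\label{Sec3}

Problem \eqref{eq:flow} has a unique short-time solution, continuous in $C^2$ at $\tau=0$ and smooth for $\tau>0$. This is \cite[Proposition 5.1]{HHY26b} together with Schauder theory; the angle enters only through the obliqueness of the boundary condition. By uniqueness, common symmetries of $f$ and $h_0$ persist. The equivalent flow of hypersurfaces is described in \cite[Section 5]{HHY26b}.

Introduce the probability measures and their ratio
\[
d\alpha=\frac{fh^p\,d\omega}{H_p},\qquad d\beta=\frac{r^q\,dv}{Q_q},\qquad z=\frac{d\alpha}{d\beta}=\eta Z .
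\]
The flow reads $\partial_\tau\log h=1-z$, and \eqref{eq:stat} reads $\alpha=\beta$. Let $\|h\|_{f,p}$ be the $p$-th power mean of $h$ with weight $f$, and $\cN_q$ the $q$-th power mean of $r$ on $\Sn_+$. For exponent zero these are geometric means. As in \cite{HHY26b}, set
\[
\Phi=\Phi_{p,q}=\log\|h\|_{f,p}-\log\cN_q .
\]
Under a variation $\delta h=h\phi$ with $\phi_\mu=0$,
\begin{equation}\label{eq:var}
\delta\log\|h\|_{f,p}=\int\phi\,d\alpha,\qquad \delta\log\cN_q=\int\phi\,d\beta,\qquad \delta\log Z=(p-q)\phi-\cL\phi,
\end{equation}
where $(b^{ij})=b^{-1}$ and
\[
\cL\phi=hb^{ij}\phi_{ij}+2b^{ij}h_i\phi_j-(N-q)h\rho^{-2}\nabla h\cdot\nabla\phi .
\]

\begin{prop}\label{prop:mono}
Along \eqref{eq:flow}, $\cN_q$ and $Q_q$ are constant and
\begin{equation}\label{eq:diss}
\frac{d\Phi}{d\tau}=-\int(1-z)^2d\beta=1-\int z^2d\beta .
\end{equation}
If $p=q$, then also $\min Z[h_0]\leq Z[h]\leq\max Z[h_0]$.
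\end{prop}

\begin{proof}
Take $\phi=1-z$ in \eqref{eq:var}. This gives the first two assertions, which are in \cite[Section 3]{HHY26b}. For $p=q$ it gives $\partial_\tau\log Z=\eta\cL Z$. Since $h$ and $h_\tau$ obey the same boundary condition, $Z_\mu=0$, and the maximum principle applies.
\end{proof}

It is often convenient to undo the normalization. Put $u=e^{-\tau}h$ and $t=\int_0^\tau e^{(p-q)\tau'}\eta\,d\tau'$. Since $Z[\lambda h]=\lambda^{p-q}Z[h]$,
\begin{equation}\label{eq:un}
u_t=-uZ[u],\qquad \cN_q[u]=e^{-\tau}\cN_q[h_0],\qquad h\leq e^\tau h_0 .
\end{equation}
Choose constants $0<c_-<Z[\ell]<c_+$, and let $\lambda_\pm'=-c_\mp\lambda_\pm^{1+p-q}$ with $0<\lambda_-(0)\ell<h_0<\lambda_+(0)\ell$. Lemma \ref{lem:contact} excludes a first contact of $u$ with $\lambda_\pm\ell$. Hence, as long as $\lambda_\pm>0$,
\begin{equation}\label{eq:caps}
\lambda_-(t)\ell<u(\cdot,t)<\lambda_+(t)\ell .
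\end{equation}

\section{A Priori Estimates}\label{Sec4}

In this section $\theta\leq\pi/2$. We begin with three statements about a single admissible function.

\begin{lemma}\label{lem:harnack}
Let $p=q\neq0$. If $h$ is admissible and $\Lambda^{-1}\leq Z[h]\leq\Lambda$, then $\max h\leq C\min h$, where $C$ depends only on $n,p,\theta,f,\Lambda$.
\end{lemma}

\begin{proof}
Put $a=|p|$. For $p>0$ let $L=K$, $A=\Sn_+$, $B=\St$, and let $T:A\to B$ be the map $v\mapsto\omega$. For $p<0$ let $L=K^\circ$, $A=\St$, $B=\Sn_+$, and let $T$ be the map $\omega\mapsto v$. In both cases \eqref{eq:radial} and \eqref{eq:Z} give
\begin{equation}\label{eq:jac}
h_L(Tx)=r_L(x)\,x\cdot Tx,\qquad \operatorname{Jac}T(x)\approx(x\cdot Tx)^{-a}.
\end{equation}
Dilate so that $\max_L|x|=1$. As $L$ contains a point of $\Sn_+$,
\begin{equation}\label{eq:mass}
a\int_{L\cap\R_+A}|x|^{a-N}dx=\int_Ar_L^a\approx\int_Bh_L^a\geq c .
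\end{equation}

If the lemma fails, a sequence of such bodies $L_i$ converges to a set $L_\infty$ that does not contain $0$ in its interior. Consider the convex cone $\Gamma=\overline{\R_+L_\infty}\neq\R^N$. By \eqref{eq:mass}, $|\Gamma\cap A|>0$. Also $A\not\subset\Gamma$, since otherwise $\Gamma=\cR\Gamma$ would contain neighborhoods of $\pm E_N$. Let $d=\operatorname{dist}(\cdot,\Gamma)$. The $L^1$ Poincar\'e inequality on $A$, applied to $\min\{d/\delta,1\}$, yields for all small $\delta$ a compact set
\[
A'\subset A\cap\{0<d<\delta\},\qquad |A'|\geq c\delta ,
\]
with $c$ independent of $\delta$.

Suppose $x_i\in A'$, $x_i\to x$ and $T_ix_i\to y$ along a subsequence. Since $x\notin\Gamma$, we have $r_{L_i}(x_i)\to0$. So $h_{L_\infty}(y)=0$, that is, $y\in\Gamma^\circ$. If $\bar x\in\Gamma$ is nearest to $x$, then
\[
0\leq x\cdot y\leq(x-\bar x)\cdot y<\delta,\qquad \bar x\cdot\big(y+2\delta\bar x/|\bar x|\big)>0 .
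\]
The last inequality places $y$ within $2\delta$ of $\partial\Gamma^\circ$. For large $i$, therefore, $x\cdot T_ix\leq\delta$ on $A'$, and $T_iA'$ lies within $3\delta$ of the boundary of a convex cone. With \eqref{eq:jac}, this gives
\[
c\delta^{1-a}\leq|T_iA'|\leq C\delta ,
\]
which is false for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:alek}
Let $p=q=0$. If \eqref{eq:A} holds, then $\Phi\geq c\log(\max h/\min h)-C$ for all admissible $h$. If \eqref{eq:stat} has an admissible solution, then \eqref{eq:A} holds.
\end{lemma}

\begin{proof}
Now $\alpha$ on $\St$ and $\beta$ on $\Sn_+$ do not depend on $h$. Assume \eqref{eq:A}. We claim that there is $\eps>0$ such that $\alpha(A)+\beta(B)\leq1-\eps$ for all nonempty compact $A\subset\St$, $B\subset\Sn_+$ with $\omega\cdot v\leq\eps$ on $A\times B$. Otherwise Hausdorff limits give nonempty $A,B$ with $\alpha(A)+\beta(B)\geq1$ and $\omega\cdot\cR v\leq\omega\cdot v\leq0$ on $A\times B$. Then the polar of the cone spanned by $B\cup\cR B$ violates \eqref{eq:A}.

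Let $e^{t_0}=\min h$ and $e^{t_1}=\max r$. For $t\in[t_0,t_1]$ the sets $A_t=\{h\leq e^t\}$ and $B_t=\{r\geq e^t\}$ are nonempty. Since $r(v)\,v\cdot\omega\leq h(\omega)$ for all $v$ and $\omega$, the claim applies to $A_t$ and $B_{t-\log\eps}$ whenever $t-\log\eps\leq t_1$. Thus
\[
\Phi=\int_{t_0}^{t_1}\big(1-\alpha(A_t)-\beta(B_t)\big)dt\geq\eps(t_1-t_0)+2\log\eps .
\]

Conversely, for a stationary solution the map $\omega\mapsto v$ carries $\alpha$ to $\beta$. As $v\cdot\omega>0$, the compact image of $\Gamma\cap\St$ misses $\Gamma^\circ\cap\Sn_+$, which is a nonempty proper closed subset of $\Sn_+$. By connectedness the two sets leave a nonempty open set uncovered, and \eqref{eq:A} follows.
\end{proof}

For even $h$, let $a_i$ and $d_j$ refer to the John ellipsoid of $K$. By symmetry $E_N$ is one of its axes. If $\theta<\pi/2$, the top point of $K$ lies on the vertical axis, so
\begin{equation}\label{eq:height}
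\cos\theta\,h_K(E_N)\leq\min h .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $s=-p>0$ and $q>0$, and put $\gamma_j=\min\{1,j/s\}+\min\{1,(N-j)/q\}-1$. For even admissible $h$,
\begin{equation}\label{eq:energy}
\Phi=\sum_{j=1}^n\gamma_jd_j+O\Big(1+\sum_{\gamma_j>0}\log(1+d_j)\Big).
\end{equation}
Moreover $\min_j\gamma_j$ has the sign of $\gamma(p,q)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:H}
H_p\approx\int_{\Sn}h_K^{-s}=\int_{\Sn}r_{K^\circ}^s .
\end{equation}
This is clear for $\theta=\pi/2$. For $\theta<\pi/2$, let $\bar\omega$ be the direction of $\omega+\cot\theta\,E_N$. The map $\omega\mapsto\bar\omega$ embeds $\Sn_+$ into $\St$ with Jacobian bounded below, and $h_K(\bar\omega)\leq Ch_K(\omega)$ by \eqref{eq:height}. This proves \eqref{eq:H}.

Now apply Lemma \ref{lem:axes}(i) to $K$ with exponent $q$ and to $K^\circ$ with exponent $s$. A logarithmic error occurs only if $j=s$ or $N-j=q$, and then $\gamma_j>0$. Finally, $\gamma_j$ has the sign of $j/s+(N-j)/q-1$, which is affine in $j$.
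\end{proof}

We can now bound solutions of the flow.

\begin{lemma}\label{lem:C0}
Let $h$ solve \eqref{eq:flow} on $[0,T)$.
\begin{enumerate}
\item[(i)] We have $C^{-1}\leq h\leq C$, with $C$ independent of $T$, in each of the following cases: $p\geq q$ and $(p,q)\neq(0,0)$; $p=q=0$ and \eqref{eq:A} holds; the data are even and $\gamma(p,q)>0$.
\item[(ii)] If $T<\infty$, and $q\leq0$ or the data are even, the same holds with $C$ depending on $T$.
\item[(iii)] If $q<0$, then $h\geq c(n,q)\,\cN_q[h_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\cN_q$ is constant, \eqref{eq:radial} reduces the claim to a bound for $\max h/\min h$. For $p>q$, the functions $\lambda_\pm^{q-p}$ in \eqref{eq:caps} are affine and strictly increasing in $t$, so $\lambda_+/\lambda_-$ is bounded. For $p=q$, combine Proposition \ref{prop:mono} with Lemma \ref{lem:harnack} or Lemma \ref{lem:alek}.

In the even case choose $p'\leq p$ and $q'\geq q$ with $p'<0<q'$ and $\gamma(p',q')>0$. If $p\geq0$ one may take $p'=-1/2$, and if $q\leq0$ one may take $q'=1/2$. By monotonicity of power means, $\Phi_{p',q'}[h]\leq\Phi_{p,q}[h]\leq\Phi_{p,q}[h_0]$. Then \eqref{eq:energy} bounds every $d_j$.

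(ii), (iii) The upper bound is in \eqref{eq:un}. Let $m=\min h=h(\omega_*)$. Then $r\leq2m$ on $\{v\cdot\omega_*\geq1/2\}$, which covers at least a fixed fraction $c_1$ of $\Sn_+$. For $q\leq0$ this gives $\cN_q\leq\cN_0\leq(2m)^{c_1}(Ce^\tau)^{1-c_1}$, and for $q<0$ it gives $\cN_q\leq Cm$. For $q>0$ and $\Omega\subset B_R$ we have
\begin{equation}\label{eq:vol}
\int_\Omega|x|^{q-N}dx\leq C_R|\Omega|^{\kappa_0},\qquad\kappa_0=\min\{1,q/N\}.
\end{equation}
In the even case $K$ lies in a slab of width $2m$, so $Q_q\leq C_Tm^{\kappa_0}$.
\end{proof}

\begin{prop}\label{prop:reg}
Let $p,q\in\R$, and suppose $C^{-1}\leq h\leq C$ on $[0,T)$, $T\leq\infty$. Then $b[h]\geq cI$, and all $C^k$ norms of $h$ are bounded on $[\tau_0,T)$ for each $\tau_0>0$. If $T<\infty$, the solution extends beyond $T$.
\end{prop}

\begin{proof}
By \eqref{eq:radial}, $\rho\approx1$ and $\eta\approx1$. The speed $F=h-h_\tau$ satisfies the Robin condition and
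\[
\log F=\log\eta+G(\omega,X)-\log\det b,\qquad G(\omega,x)=\log f+p\log(x\cdot\omega)+(N-q)\log|x| .
\]
Let $V$ be the tangential part of $D_xG$, and put $\cP=F^{-1}\partial_\tau-b^{ij}\nabla_{ij}+V\cdot\nabla$. In an orthonormal frame,
\[
X_i=b_{ik}e_k,\qquad X_{ij}=b_{ijk}e_k-b_{ij}\omega,\qquad X_\tau=X-F\omega-\nabla F .
\]
These identities give
\begin{equation}\label{eq:P}
\begin{gathered}
\cP h=\frac hF+h\tr b^{-1}+O(1),\qquad \cP X=\frac XF+O(1),\\
\cP F=\frac{\eta'}\eta+p+1-q+F\tr b^{-1}+O(F).
\end{gathered}
\end{equation}
Here $\eta'/\eta=-p\int(1-z)\,d\alpha=O(1+\max F)$. We take extrema over $\St\times[\tau_0,T']$ with $T'<T$, and may assume that they occur after $\tau_0$.

\emph{Step 1: $F\approx1$.} Following Tso \cite{T85}, let $W=F/(h-\eps)$ with $\eps=\frac12\inf h$. On the boundary $W_\mu=-\eps\cot\theta\,W/(h-\eps)\leq0$. Hence at any maximum $\nabla W=0$ and $\cP W\geq0$, so
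\[
0\leq\cP F-W\cP h\leq C(1+W)-\eps W\tr b^{-1}.
\]
As $\tr b^{-1}\geq cW^{1/n}$, this bounds $W$.

Next let $W=h^mF/\eta$ with $m=|p-q|$. Now $W_\mu\geq0$, and at a minimum
\[
0\geq\cP\log W\geq\frac{p+1-q+m}F-C .
\]
This bounds $W$, and hence $F$, from below. It follows that $\det b\approx1$ and $\sigma:=\tr b\geq c$.

\emph{Step 2: $\sigma\leq C$.} We have $\sigma_\tau=\sigma-\Delta F-nF$, and in a frame diagonalizing $b$,
\[
\frac{\Delta F}F\geq\Delta\log F=V\cdot\nabla\sigma+O(\sigma^2)-b^{ij}\Delta b_{ij}+\sum_{i,j,k}b^{ii}b^{jj}b_{ijk}^2 .
\]
The last sum is at least $b^{ij}\sigma_i\sigma_j/\sigma$, by the Codazzi equations and the Cauchy--Schwarz inequality. Together with $\Delta b_{ij}=\sigma_{ij}+nb_{ij}-\sigma\delta_{ij}$, this yields $\cP\log\sigma\leq C\sigma$.

At the boundary take $e_n=\mu$. Differentiating the Robin condition tangentially gives $b_{kn}=0$ and $b_{kkn}=\cot\theta\,(b_{nn}-b_{kk})$ for $k<n$. From $F_\mu=\cot\theta\,F$ we get $(\log\det b)_\mu=O(1+b_{nn})$. Therefore
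\[
\sigma_\mu=b_{nn}(\log\det b)_\mu-\cot\theta\sum_{k<n}\frac{(b_{nn}-b_{kk})^2}{b_{kk}}\leq C\sigma(1+b_{nn}).
\]

Let $\Psi=\frac12|X+\Lambda E_N|^2$. For large $\Lambda$ we have $\Psi_\mu=b_{nn}(X\cdot\mu-\Lambda\sin\theta)\leq-b_{nn}$, and \eqref{eq:P} gives $\cP\Psi=-\sigma+O(1)$. For $A,B>0$ the function
\[
W=\log\sigma+B(\Psi+\omega_N)-Ah
\]
then satisfies
\[
W_\mu\leq C(1+b_{nn})-B(b_{nn}+\sin\theta),\qquad \cP W\leq(C-B)\sigma+(B-Ah)\tr b^{-1}+C_{A,B}.
\]
Choose $B$ large and then $A$ large. The maximum of $W$ is interior, and $\sigma$ is bounded there. Hence $cI\leq b\leq CI$.

The equation is now uniformly parabolic and concave in $\nabla^2h$, and $\eta$ is Lipschitz. The regularity theory for oblique problems \cite[Chapter XIV]{Lie96}, applied as in \cite[Section 5]{HHY26b}, gives the higher estimates and the extension.
\end{proof}

\section{Long-Time Existence and Convergence}\label{Sec5}

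We continue to assume $\theta\leq\pi/2$. Let $h_*$ be an admissible stationary solution. Write $h=h_*e^\phi$ with $\phi$ in $\mathcal X=\{\phi\in C^{2,1/2}(\St):\phi_\mu=0\}$. By \eqref{eq:var}, which needs only $C^2$ regularity, the $L^2$ gradient of $\Phi$ is $\cM(\phi)=(z-1)\,d\beta/d\omega$.

\begin{lemma}\label{lem:LS}
There is $\vartheta\in(0,1/2]$ such that $|\Phi(\phi)-\Phi(0)|^{1-\vartheta}\leq C\|\cM(\phi)\|_{L^2}$ for all $\phi$ near $0$ in $\mathcal X$. If $p\geq q$, one can take $\vartheta=1/2$.
\end{lemma}

\begin{proof}
We carry out Simon's reduction \cite{S83} with the Neumann condition. The maps $\Phi$ and $\cM:\mathcal X\to C^{1/2}$ are real analytic near $0$, since they are built from products, integrals, exponentials, and powers or logarithms of positive functions. By \eqref{eq:var},
\[
\cM'(0)\phi=\Big((p-q)\Big(\phi-\int\phi\,d\beta\Big)-\cL\phi\Big)\frac{d\beta}{d\omega}.
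\]
This operator is Fredholm of index zero. It is $L^2$-symmetric on $\mathcal X$, being a second derivative. Let $\pi_0$ be the $L^2$ projection onto its kernel. Then $\cM'(0)+\pi_0$ is invertible, in H\"older spaces and also from the Neumann subspace of $H^2$ to $L^2$. So $\cM+\pi_0$ has an analytic local inverse $\Theta$.

When $\phi$ is small in $\mathcal X$, the operator $\cM'(\phi)-\cM'(0):H^2\to L^2$ has small norm. Hence, near $0$,
\[
\|\cM(\phi_1)-\cM(\phi_2)\|_{L^2}\leq C\|\phi_1-\phi_2\|_{H^2}\leq C\|(\cM+\pi_0)(\phi_1)-(\cM+\pi_0)(\phi_2)\|_{L^2}.
\]
Put $\bar\phi=\Theta(\pi_0\phi)$ and $D=\|\cM(\phi)\|_{L^2}$. Then $\|\phi-\bar\phi\|_{H^2}\leq CD$, and $\|\cM\|_{L^2}\leq CD$ on the segment from $\phi$ to $\bar\phi$. Thus $|\Phi(\phi)-\Phi(\bar\phi)|\leq CD^2$. The gradient inequality of \L ojasiewicz, applied to the analytic function $\Phi\circ\Theta$ on the finite-dimensional kernel, gives
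\[
|\Phi(\bar\phi)-\Phi(0)|^{1-\vartheta}\leq C\|\cM(\bar\phi)\|_{L^2}\leq CD .
\]
The two bounds prove the first assertion. If $p\geq q$, the maximum principle shows that the kernel consists of the constants. Then $\bar\phi$ is constant and $\Phi(\bar\phi)=\Phi(0)$.
\end{proof}

\begin{prop}\label{prop:conv}
A global solution with $C^{-1}\leq h\leq C$ converges. If $p\geq q$, it converges exponentially.
\end{prop}

\begin{proof}
Since $\Phi$ is bounded, \eqref{eq:diss} and Proposition \ref{prop:reg} give times $\tau_i\to\infty$ along which $h$ tends smoothly to a stationary solution $h_*$. Let $\phi=\log(h/h_*)$ and $e(\tau)=\Phi[h]-\Phi[h_*]$. We may assume $e>0$, since otherwise the solution is eventually stationary. While $\phi$ lies in the neighborhood of Lemma \ref{lem:LS},
\[
-e'\geq c\|\cM(\phi)\|_{L^2}\|\phi_\tau\|_{L^2},\qquad\text{so}\qquad \|\phi_\tau\|_{L^2}\leq-C(e^\vartheta)' .
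\]
Until $\phi$ first leaves it after $\tau_i$, we thus have $\|\phi\|_{L^2}\leq\|\phi(\tau_i)\|_{L^2}+Ce(\tau_i)^\vartheta$. Interpolation with the uniform estimates gives $\|\phi\|_{C^k}\leq C_k\|\phi\|_{L^2}^{1/2}$. So for large $i$ it never leaves, and $\|\phi(\tau)\|_{L^2}\leq Ce(\tau)^\vartheta\to0$. If $\vartheta=1/2$, then $e'\leq-ce$.
\end{proof}

Lemma \ref{lem:C0} and Propositions \ref{prop:reg} and \ref{prop:conv} prove all assertions of global existence and of convergence in Theorems \ref{thm:global}--\ref{thm:even}. The nonexistence in Theorem \ref{thm:general}(ii) is contained in Lemma \ref{lem:alek}.

For uniqueness, let $h_1,h_2$ be stationary and $\lambda=\max(h_1/h_2)$. Lemma \ref{lem:contact} gives $Z[h_1]\geq\lambda^{p-q}Z[h_2]$. If $p>q$, dilate so that both constants $Z[h_i]$ equal $1$. Then $h_1\leq h_2$, and equality follows by symmetry. If $p=q$, symmetry gives $Z[h_1]=Z[h_2]$. Then $\lambda h_2-h_1\geq0$ solves a linear elliptic equation with the Robin condition and has a zero. It vanishes by the strong maximum principle and Hopf's lemma.

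\section{Singularities and Divergence}\label{Sec6}

Set $\omega_0=\sin\theta\,E_1+\cos\theta\,E_N\in\partial\St$. We treat obtuse angles first, then data without symmetry, and finally even data.

\begin{prop}\label{prop:obtuse}
Let $\theta>\pi/2$. For all $p$, $q$ and $f$, some even admissible $h_0$ generates a solution that is not global.
\end{prop}

\begin{proof}
The idea is that a corner of the base recedes faster than the overhanging edge above it can follow. Let $\zeta=-\cos\theta\,E_1+\sin\theta\,E_N$. Then $\zeta\cdot\omega\leq0$ on $\partial\St$, with equality only at $\omega_0$. Let $P$ be the convex hull of $\pm E_1,\dots,\pm E_n$, the point $E_1+\zeta$, and its image under $(x',x_N)\mapsto(-x',x_N)$. After the last two vertices are raised slightly, Lemma \ref{lem:smooth} applies. So for each small $\eps>0$ there is an even admissible $h_0$ with $|h_0-h_P|<\eps$.

Suppose its solution is global. By \eqref{eq:caps}, $u\approx1$ as long as $t\leq t_0$, for some $t_0>0$. By \eqref{eq:un}, $\min u\to0$ as $\tau\to\infty$. Hence $u$ exists on $[0,t_0]$, and there
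\[
c_0\leq-u_t\det b[u]\leq C_0 .
\]
The constants $t_0,c_0,C_0$ do not depend on $\eps$.

\emph{Upper bound at $\omega_0$.} Let $e_\pm=(\sqrt3E_1\pm E_2)/2$ and $\omega_\pm=\sin\theta\,e_\pm+\cos\theta\,E_N$. Near $\omega_\pm$ we have $h_P=\omega_1>0$. The function
\[
\psi=\ell-(\sin\theta+\delta)\,e_\pm\cdot\omega=1-\omega_\pm\cdot\omega-\delta\,e_\pm\cdot\omega
\]
satisfies the Robin condition, $b[\psi]=I$, $\psi\geq-\delta$ and $\psi(\omega_\pm)<0$. Fix $\delta\in(0,1)$ so small that $h_P=\omega_1\geq c$ on $\{\psi\leq0\}$. On this set consider
\[
w=(1+C\eps)\omega_1+a(t)\psi,\qquad a(t)=(c_0t)^{1/N}.
\]
For suitable $C$ we have $u<w$ where $t=0$ or $\psi=0$. At a first contact Lemma \ref{lem:contact} would give $w_t\leq u_t\leq-c_0a^{-n}$, whereas $w_t\geq-\delta c_0a^{-n}/N$. So $u<w$ at $\omega_\pm$. Since $X_u(\omega_0)$ is horizontal,
\[
\sqrt3\,u(\omega_0,t)=X_u(\omega_0)\cdot(\omega_++\omega_-)\leq u(\omega_+,t)+u(\omega_-,t).
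\]
We conclude that
\begin{equation}\label{eq:up}
u(\omega_0,t)\leq\sin\theta+C\eps-ct^{1/N},\qquad 0\leq t\leq t_0 .
\end{equation}

\emph{Lower bound at $\omega_0$.} For $m\geq1$, the function $\chi=(1+m^2(\zeta\cdot\omega)^2)^{1/2}$ is the support function of an ellipsoid, and $(1+m^2)\chi^{-3}$ is an eigenvalue of $b[\chi]$. Hence
\[
(1+\chi)\det b[1+\chi]\geq\chi+m^2\chi^{-2}\geq m^{2/3}.
\]
Fix a ball $B(x_*,r_*)\subset P$, and put $x_\eps=(1-\kappa)(E_1+\zeta/2)+\kappa x_*$ with $\kappa=3\eps/r_*$. If $\eps$ is small in terms of $m$, then by convexity $P$ contains the $3\eps$-neighborhood of the segment $x_\eps+[-m\eps,m\eps]\zeta$. Thus
\[
w=x_\eps\cdot\omega+a(t)(1+\chi),\qquad a(t)^N=\eps^N-2NC_0m^{-2/3}t,
\]
is the support function of a body in $P$, and $w\leq h_P-\eps<h_0$. In particular $X_w\cdot E_N\geq0$. Since $-w_t\det b[w]\geq2C_0$, Lemma \ref{lem:contact} shows that $u>w$ while $a>0$. For small $\eps$ the time $t=\eps^Nm^{2/3}/(4NC_0)$ is less than $t_0$, and at that time
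\[
u(\omega_0,t)\geq x_\eps\cdot\omega_0\geq\sin\theta-C\eps .
\]
Comparison with \eqref{eq:up} gives $m^{2/(3N)}\leq C$, with $C$ independent of $m$ and $\eps$. This fails if we choose $m$ large and then $\eps$ small.
\end{proof}

From now on $\theta\leq\pi/2$. The next barrier will be applied both to $\Sigma$ and to its polar. Let $U\subset\Sn$ be a closed geodesic ball with center $x_0$ and radius less than $\pi/2$. For $x\in U$ put
\[
y=\frac x{x\cdot x_0}-x_0,\qquad w_\lambda(x)=(x\cdot x_0)(\lambda+M|y|^k),\qquad 0\leq\lambda\leq M .
\]

\begin{lemma}\label{lem:flat}
Given $p_1<q_1$, there are an even integer $k$ and $\kappa\in(0,1)$ with the following property. If $g>0$, $b[g]>0$, and $w_\lambda$ touches $g$ from above at an interior point of $U$, then at that point
\[
g^{1-p_1}|X_g|^{q_1-N}\det b[g]\leq Cg^\kappa ,
\]
where $C$ is independent of $g$ and $\lambda$.
\end{lemma}

\begin{proof}
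At the contact point $|y|^k\leq Cg\leq C$. Therefore
\[
\det b[g]\leq C|y|^{n(k-2)}\leq Cg^{n-2n/k},\qquad g\leq|X_g|\leq Cg^{1-1/k}.
\]
The left side of the claim is thus at most $Cg^{q_1-p_1-(2n+|q_1-N|)/k}$. Take $k$ large.
\end{proof}

\begin{prop}\label{prop:noneven}
Let $p<q$.
\begin{enumerate}
\item[(i)] If $q>0$, then for every $f$ some solution is not global.
\item[(ii)] If $q=0$, then for every $f$ some solution diverges.
\item[(iii)] If $q<0$, then for every admissible $h_0$ there is an $f$ for which the solution diverges.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (ii), apply Lemma \ref{lem:smooth} to $P_{1,1}-(1-\eps)E_1$. This pyramid has the vertex $\eps E_1$ and contains $\eps P_{1,1}$. We obtain admissible functions $h_0$ with
\[
c\eps\leq h_0\leq C,\qquad h_0\leq2\eps\ \text{ on }U,\qquad \overline{B(x_*,r_*)}\subset\operatorname{int}\widehat\Sigma_0 .
\]
Here $U\subset\operatorname{int}\St$ is a small closed ball near $\omega_0$. The two balls, and all constants below, are independent of $\eps$. If $p<0$, then $\|h_0\|_{f,p}\leq C\eps$.

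\emph{Case $0\leq p<q$.} Suppose that $x_*\cdot\omega+r_*-C_1t$ touches $u$ from below at a time $t\leq t_0:=r_*/(2C_1)$. By Lemma \ref{lem:contact}, at that point $\rho\approx1$ and $\det b\geq(r_*/2)^n$. Also $u^p\leq C$, so $-u_t\leq C$. For large $C_1$ a first contact is therefore impossible. The body then contains $B(x_*,r_*/2)$, and as $q>0$, we have $\cN_q[u]\geq c$ while $t\leq t_0$.

On $U$ compare $u$ with $w_{\lambda(t)}$, where $M=1$, $\lambda(0)=C\eps$ and $\lambda'=-c_1\lambda^{1-\kappa}$. For small $\eps$ we have $u<w_\lambda$ initially and on $\partial U$. At a first contact, Lemma \ref{lem:flat} with $(p_1,q_1)=(p,q)$ gives $u_t\leq-cu^{1-\kappa}\leq-c'\lambda^{1-\kappa}$. This is impossible if $c_1<c'$. So $u$ cannot stay positive beyond the time $C\eps^\kappa$ at which $\lambda$ vanishes. For small $\eps$ this time precedes $t_0$. Hence $\cN_q[u]\geq c$ throughout the life of the solution, and \eqref{eq:un} bounds $\tau$.

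\emph{Case $p<0<q$.} Suppose the solution exists for $\tau\in[0,1]$. On this interval $\widehat\Sigma\subset B_C$ and $Q_q\approx1$. Put $m=\|h\|_{f,p}$ and $A=\{h^p\geq m^p/2\}$. Then $\alpha(A)\geq1/2$, and $h\leq Cm$ on $A$. The cone from the origin over $X(A)$ has volume $\frac1N\int_Ah\det b\leq Cm$. So $\beta(A)\leq Cm^{\kappa_0}$ by \eqref{eq:vol}. Now \eqref{eq:diss} and the Cauchy--Schwarz inequality give
\[
\frac{m'}m=1-\int z^2d\beta\leq1-\frac{\alpha(A)^2}{\beta(A)}\leq1-cm^{-\kappa_0}.
\]
Since $m(0)\leq C\eps$, for small $\eps$ this forces $m$ to vanish before $\tau=1$, a contradiction.

\emph{Case $p<0=q$.} The initial radial function is at least $c\eps$ everywhere, and at least $c$ on a fixed open set. So $\Phi[h_0]\leq c\log\eps+C$. As the solution is global and $\Phi$ decreases, it suffices to bound $\Phi$ below on stationary solutions. Take one with $\|h\|_{f,p}=1$. We use $\alpha=\beta$, the identity $dv=h|x|^{-N}dA$, and the area bound $|\Sigma\cap B_R|\leq CR^n$ for convex hypersurfaces. They give
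\[
\beta(r\geq R)\leq\alpha\big(h\geq\sqrt R\big)+C\sqrt R\int_{\Sigma\setminus B_R}|x|^{-N}dA\leq R^{p/2}+CR^{-1/2}.
\]
Hence $-\Phi=\int\log r\,d\beta\leq C$.

\emph{Case $p<q<0$.} Fix $h_0$. Choose an open set $U_0\subset\St$ near $\omega_0$ and a closed ball $U\subset\operatorname{int}\Sn_+$ near $-E_1$, such that $\omega\cdot v<0$ on $U_0\times U$. Let $f=f_0+\eps$, where $f_0\geq0$ is smooth, nonzero and supported in $U_0$. Normals at points with $v\in U$ lie outside $U_0$, so $f=\eps$ there.

By Proposition \ref{prop:mono}, $H_p\geq\int f_0h_0^p$, so $\eta\leq C$. By Lemma \ref{lem:C0}(iii), $g=1/r\leq C$. Both bounds are independent of $\eps$ and $\tau$. Choose $M$ so that this bound for $g$ is less than $w_M$ on $U$ and less than $w_0$ on $\partial U$. Let $\lambda=Me^{-\tau/2}$. At a first contact of $g$ with $w_\lambda$, formula \eqref{eq:Z} and Lemma \ref{lem:flat} with $(p_1,q_1)=(-q,-p)$ give $z\leq C\eps<1/2$ for small $\eps$. Then
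\[
g_\tau=(z-1)g<-w_\lambda/2\leq\partial_\tau w_\lambda ,
\]
which is impossible. Thus $r\geq e^{\tau/2}/M$ at the center of $U$, and the solution diverges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:general}]
After Section \ref{Sec5} and Propositions \ref{prop:obtuse} and \ref{prop:noneven}, it remains to see that \eqref{eq:A} can fail. Take a circular cone $\Gamma$ about $E_1$, of half-angle less than $\pi/2$, with $\omega_0$ in its interior. Then $|\Gamma^\circ\cap\Sn|>0$, so \eqref{eq:A} fails when nearly all the mass of $f$ lies in $\Gamma$.
\end{proof}

For even data we use a capillary version of the Pohozaev-type identity of Chou and Wang \cite{CW06}; see \cite{DuLL} for the closed $L_p$ dual problem. The boundary term has a favorable sign.

\begin{lemma}\label{lem:poh}
Let $s=-p>0$ and $q>0$, and let $h$ be an admissible stationary solution. Let $\Pi$ be the orthogonal projection onto a $j$-dimensional subspace $Y=\cR Y$, assumed horizontal if $\theta<\pi/2$. With $\xi=\Pi\omega-|\Pi\omega|^2\omega$,
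\begin{equation}\label{eq:poh}
1-\frac js-\frac{N-j}q\leq\frac{q-N}q\int\big(1-|\Pi v|^2\big)d\beta+\frac1s\int\big((s-N)|\Pi\omega|^2+\xi\cdot\nabla\log f\big)d\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The field $|x|^{q-N}\Pi x$ has no flux through the flat side. Its flux through small spheres about the origin tends to zero, because $q>0$. The divergence theorem in $\widehat\Sigma$ gives
\[
\int\frac{\Pi X\cdot\omega}h\,d\beta=\frac1q\int\big(j+(q-N)|\Pi v|^2\big)d\beta .
\]
On the other hand, $\Pi X\cdot\omega=\xi\cdot\nabla h+|\Pi\omega|^2h$ and $\operatorname{div}\xi=j-N|\Pi\omega|^2$. By \eqref{eq:bd}, $\xi\cdot\mu=\cot\theta\,|\Pi\omega|^2\geq0$. Integrating $-\frac1sf\,\xi\cdot\nabla(h^{-s})$ by parts on $\St$, we get
\[
\int\frac{\Pi X\cdot\omega}h\,d\alpha\leq\frac1s\int\big(j+(s-N)|\Pi\omega|^2+\xi\cdot\nabla\log f\big)d\alpha .
\]
The two left sides agree because $\alpha=\beta$.
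\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Part (i) was proved in Section \ref{Sec5}, where we also saw that all even solutions are global. Let $s=-p$.

(ii) We claim that if $\gamma_j<0$, then $d_j$ is bounded on the set of even stationary solutions. Suppose instead that $d_j\to\infty$ along a sequence of them. Let $Y$ be the span of the $j$ longest axes. It is invariant under $\cR$. If $\theta<\pi/2$, it is eventually horizontal, by \eqref{eq:height}. From $\gamma_j<0$ we have $q>N-j$ and $s>j$. So Lemma \ref{lem:axes}(ii) applies to $K$ with exponent $q$, and to $K^\circ$ with exponent $s$ and long subspace $Y^\perp$. Using \eqref{eq:H}, we obtain
\[
\int\big(1-|\Pi v|^2\big)d\beta\to0,\qquad\int|\Pi\omega|\,d\alpha\to0 .
\]
Since $|\xi|\leq|\Pi\omega|$, the right side of \eqref{eq:poh} tends to $0$. The left side equals $-\gamma_j>0$, which proves the claim.

By the claim and \eqref{eq:energy}, $\Phi\geq-C$ on all even stationary solutions. Choose $j$ with $\gamma_j<0$. Then $\Phi[h_{j,\lambda}]=\gamma_j\log\lambda+O(1)<-C$ for large $\lambda$. As $\Phi$ decreases, the solution starting from $h_{j,\lambda}$ diverges.

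(iii) If $q\leq N$ let $j=n$, and if $q>N$ let $j=1$. In both cases $j/s+(N-j)/q=1$. Take
\[
Y=\operatorname{span}\{E_1,\dots,E_j\},\qquad f=e^{-M|\Pi\omega|^2},\qquad h_0=h_{j,\sqrt M}.
\]
Constants below do not depend on $M$. Suppose the solution has a stationary limit $h$ along some sequence of times. Then \eqref{eq:poh} becomes
\begin{equation}\label{eq:crit}
2M\int|\xi|^2d\alpha\leq(s-N)\int|\Pi\omega|^2d\alpha+\frac{s(q-N)}q\int\big(1-|\Pi v|^2\big)d\beta .
\end{equation}
If $q=N$, then $s=N$ and this is already absurd. So let $q\neq N$. Then $\gamma_k>0$ for all $k\neq j$.

The scale-invariant quantity $J=H_p^{1/s}Q_q^{1/q}$ is nondecreasing along the flow. For $h_0$, integration over $\{|\Pi\omega|\leq M^{-1/2}\}$ gives $H_p\geq cM^{-j/2}$, and Lemma \ref{lem:axes} gives $Q_q\approx M^{(q-N+j)/2}$. Hence $J[h]\geq c$. Because $f\leq1$, formula \eqref{eq:energy} for the weight $1$ shows that $d_k\leq C$ for $k\neq j$. The body $K$ is symmetric in every coordinate hyperplane. So after a dilation there are $\lambda\geq1$ and a projection $\Pi'$ onto a $j$-dimensional coordinate subspace such that
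\[
h_K\approx1+\lambda|\Pi'\omega|,\qquad Q_q\approx\lambda^{q-N+j},\qquad H_p\geq c\lambda^{-j}.
\]

Suppose $\Pi'\neq\Pi$, and choose $i\leq j$ with $\Pi'E_i=0$. Since $s>j$,
\[
H_p\leq C\int_{\Sn}e^{-M\omega_i^2}(1+\lambda|\Pi'\omega|)^{-s}d\omega\leq CM^{-1/2}\lambda^{-j}.
\]
To see the last inequality, integrate first over the fibers of $\Pi'$ where $|\Pi'\omega|\leq1/2$, and bound the second factor by $C\lambda^{-s}$ elsewhere. For large $M$ this contradicts $H_p\geq c\lambda^{-j}$. Hence $\Pi'=\Pi$.

Next, $|\xi|^2=|\Pi\omega|^2(1-|\Pi\omega|^2)$ implies $\int|\Pi\omega|^2d\alpha\leq C\int|\xi|^2d\alpha$. For $\theta<\pi/2$ this holds pointwise. For $\theta=\pi/2$, the density of $\alpha$ is comparable to a decreasing function of $|\Pi\omega|$, so that $\alpha(|\Pi\omega|\geq\frac12)\leq C\alpha(\frac14\leq|\Pi\omega|\leq\frac12)$. For large $M$, \eqref{eq:crit} thus yields
\[
cM\int|\Pi\omega|^2d\alpha\leq(q-N)\int\big(1-|\Pi v|^2\big)d\beta .
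\]
This is impossible if $q<N$.

Finally let $q>n+2$, so that $j=1$. The density of $\alpha$ is at most $C\lambda$. Hence $\alpha(|\omega_1|\leq c/\lambda)\leq1/2$, and the left side is at least $cM\lambda^{-2}$. On $K$ we have $|x-\Pi x|\leq C$. Since $q-2>n$, Lemma \ref{lem:axes}(i) bounds the right side by $CQ_{q-2}/Q_q\leq C\lambda^{-2}$. For large $M$ this is a contradiction, and the solution diverges.
\end{proof}

\end{document}
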